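\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\shuffle}{\mathbin{\sqcup\mskip-4mu\sqcup}}
\newcommand{\der}[1]{\vdash^{*}_{#1}}

\title{A short proof of the well quasi-order theorem\\
for the shuffle closure of a word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_w$ be the set of shuffles of copies of a word $w$, ordered by placing
$u$ below $v$ when $v$ is a shuffle of $u$ and a word of $L_w$. D'Alessandro,
Richomme and Varricchio determined the words $w$ for which this is a well
quasi-order. We give a short, self-contained proof of their theorem. One
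construction settles all the negative cases. The positive cases follow
together from an elementary lemma on words with weighted gaps.
\end{abstract}

\noindent
\textbf{Keywords:} well quasi-orders, shuffle closure, ballot words, gap condition

\section{Introduction}

An infinite sequence $s_1,s_2,\dots$ in a quasi-ordered set is \emph{bad} if
there are no $i<j$ with $s_i\le s_j$. A quasi-order without bad sequences is a
\emph{well quasi-order} (\emph{wqo}). The classical examples are the
subsequence order on words (Higman \cite{Hig}) and the embedding order on
finite trees (Kruskal \cite{Kru}).

In language theory, Ehrenfeucht, Haussler and Rozenberg \cite{EHR} determined
when inserting the words of a finite set $I$ as factors defines a wqo on the
free monoid. Haussler \cite{Hau} did the same for the relation $\der{I}$, in
which they are inserted as subsequences. D'Alessandro and Varricchio showed
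that $\der{I}$ is always a wqo on the words built from the empty word
$\epsilon$ by insertions of the first kind \cite{DV04}. They asked when it is a
wqo on all the words $u$ with $\epsilon\der{I}u$ \cite{DV06}.

For $I=\{w\}$ the answer was found by D'Alessandro, Richomme and Varricchio
\cite{DRV}. Write $u\shuffle v$ for the set of shuffles (interleavings) of $u$
and $v$, and $L_w$ for the set of shuffles of zero or more copies of $w$. This
language is denoted by $\mathrm{L}^{\epsilon}_{\vdash_{\{w\}}}$ in \cite{DRV}.
Since the shuffle is associative,
\[
u\der{w}v \quad\Longleftrightarrow\quad v\in u\shuffle z\ \text{ for some } z\in L_w .
\]

\begin{definition}
A word over $\{a,b\}$ is \emph{bad} if, possibly after reversing it and
possibly after exchanging $a$ and $b$, it contains a factor
\begin{align}
&a^kb^m && (k,m\ge2),\quad\text{or} \label{form1}\\
&a^kba^\ell b^m && (k>\ell\ge1,\ m\ge1). \label{form2}
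\end{align}
All other words over $\{a,b\}$ are \emph{good}.
\end{definition}

\begin{theorem}[\cite{DRV}]\label{main}
For $w\in\{a,b\}^*$, the relation $\der{w}$ is a wqo on $L_w$ if and only if
$w$ is good.
\end{theorem}

The only earlier proof we know is that of \cite{DRV}. It treats the forms
\eqref{form1} and \eqref{form2} by separate constructions. For good words it
starts from results of \cite{DV04,DV06} and proceeds by induction along $w$,
through sets of two words. The two inductive steps use factorizations into four
and six pieces, subject to seven and nine conditions.

The proof below rests on two observations. First, both forms fail for one
reason: each is a prime Dyck word whose letters can be rearranged into another
Dyck word. Second, for good $w$, membership in $L_w$ is expressed by a chain of
linear inequalities on prefixes, of which only one matters at any given
position. We record the slack in that inequality as a weight and make one
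minimal bad sequence argument. There is no induction on $w$, and the only
result we assume is that a finite product of wqo's, ordered componentwise, is a
wqo.

Several ingredients are borrowed, although all are proved here. From
\cite{DRV} we take the idea of enclosing a periodic word between two markers,
and Lemma~\ref{runs}, which is Lemma~2.11 there. Our Sections~\ref{secform}
and~\ref{secballot} recast Sections~3.1 and~3.2 of \cite{DRV}, and they
distribute the letters among the copies of $w$ in the same way.
Proposition~\ref{gap} is an easy variant of known theorems on Friedman's gap
condition, due to Gordeev \cite{Gor} for sequences and to
K\v{r}\'{\i}\v{z} \cite{Kri} for trees. We prove it by the method of
Nash-Williams \cite{NW}, cutting at a least weight as Uftring does in
\cite{Uft}.

We use the following terms. The number of occurrences of a letter $c$ in $u$ is
$|u|_c$. A \emph{run} is a maximal block of equal consecutive letters; it is
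\emph{inner} if it is neither the first nor the last run. An \emph{embedding}
of $u$ in $v$ is a strictly increasing, letter-preserving map from the
positions of $u$ to those of $v$. Once $v$ is written as a shuffle of $u$ and
$z$, each prefix of $v$ is a shuffle of a prefix of $u$ and a prefix of $z$,
which we call the \emph{corresponding} prefixes.

\section{Bad words}

We first give a criterion for the existence of a bad sequence, valid over any
alphabet, and then apply it to bad words.

\subsection{Prime Dyck words}

Fix a morphism $h$ from words to $(\mathbb{Z},+)$, called the \emph{height}. A
\emph{Dyck word} is a word of height $0$ with no prefix of negative height. A
nonempty Dyck word is \emph{prime} if its nonempty proper prefixes have
positive height.

\begin{proposition}\label{criterion}
Let $w$ be a prime Dyck word. If the letters of $w$ can be rearranged into a
Dyck word $y\ne w$, then $\der{w}$ is not a wqo on $L_w$.
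\end{proposition}

Let $w$ and $y$ be as stated. A prefix $p$ of a word of $L_w$ is a shuffle of
prefixes of $w$. As $w$ is prime, it follows that
\begin{equation}\label{height}
h(p)\ge0,\qquad\text{and}\qquad h(p)=0\ \Longrightarrow\ p\in L_w .
\end{equation}

Put $d=|w|-1\geq1$. For $0\le i\le d$ write $w=p_is_i$ with $|p_i|=i$, and set
\[
P=p_1\cdots p_d,\qquad R=s_1\cdots s_d,\qquad H=h(P)>0 .
\]
Since $h(y)=0$, some integer $K$, independent of $n$, bounds the heights of all
prefixes of the words $Py^nR$. Let $D$ be obtained from $w$ by repeating each
letter $K+1$ times. Then $D$ is a prime Dyck word, belongs to $L_w$, and has a
prefix of height greater than $K$. Define
\[
S_n=P\,D\,y^n\,D\,R\qquad(n\ge1).
\]

\begin{lemma}\label{member}
Each $S_n$ belongs to $L_w$.
\end{lemma}

\begin{proof}
As $D\in L_w$, it suffices to split $Py^nR$ into copies of $w$. The prefix $P$
starts $d$ copies and leaves them at the stages $p_1,\dots,p_d$. Add a new copy
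at stage $p_0=\epsilon$. The copy at stage $p_i$ is waiting for the $(i+1)$th
letter of $w$, so we can hand out the letters of $y$, one to each of these
$d+1$ copies. This completes one copy and leaves the others at the stages
$p_1,\dots,p_d$ again. After $n$ such rounds, $R$ completes the remaining
copies.
\end{proof}

\begin{lemma}\label{antichain}
There are no $m<n$ with $S_m\der{w}S_n$.
\end{lemma}

\begin{proof}
Suppose that $v=S_n$ is a shuffle of $u=S_m$ and $z\in L_w$, with $m<n$. Call a
position of $u$ or $v$ a \emph{peak} if the prefix ending there has the
greatest height among the prefixes of that word. Both factors $D$ start at
height $H$ and rise above $K$, while elsewhere the height is at most $K$. So
all peaks lie in these two factors, half in each, and their number and height
are the same in $u$ and $v$.

\smallskip\noindent
\textbf{Step 1.} \emph{The shuffle places the $i$th peak of $u$ on the $i$th
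peak of $v$.}

By \eqref{height}, a prefix of $v$ is at least as high as the corresponding
prefix of $u$. Hence every peak of $u$ is placed on a peak of $v$. The two
words have equally many peaks, and the claim follows.

\smallskip
For $0\le i\le n$, let $u_i$ and $z_i$ be the prefixes of $u$ and $z$
corresponding to the prefix $PDy^i$ of $v$.

\smallskip\noindent
\textbf{Step 2.} \emph{We have $|PD|\le|u_i|\le|PDy^m|$ and $z_i\in L_w$.}

By Step~1, $u_i$ contains the first peak of $u$ but not the last, so
$|P|<|u_i|<|PDy^mD|$. Moreover $h(u_i)=H-h(z_i)\le H$. Since $D$ is prime,
$u_i$ cannot end strictly inside either factor $D$, which gives the bounds on
$|u_i|$. Since $y$ is a Dyck word, these bounds give $h(u_i)\ge H$. Thus
$h(z_i)=0$, and $z_i\in L_w$ by \eqref{height}.

\smallskip
The bounds of Step~2 show that $z_0=\epsilon$ and $z_n\ne\epsilon$. The first
nonempty $z_i$ is therefore a subsequence of a single factor $y$. Being a
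nonempty word of $L_w$, it contains $w$ as a subsequence. As $|y|=|w|$, we get
$y=w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
By Lemmas~\ref{member} and~\ref{antichain}, $(S_n)_{n\ge1}$ is a bad sequence
in $L_w$.
\end{proof}

\subsection{Proof of the ``only if'' part of Theorem~\ref{main}}

Reversing $w$ or renaming its letters gives an isomorphic ordered set. The next
lemma lets us also discard runs at either end of $w$.

\begin{lemma}\label{runs}
Let $w'$ be a nonempty factor of $w$ made of whole runs of $w$. If $\der{w}$ is
a wqo on $L_w$, then $\der{w'}$ is a wqo on $L_{w'}$.
\end{lemma}

\begin{proof}
Removing one run at a time and using reversal, we may assume that $w=w'c^k$,
where $w'$ does not end with the letter $c$. If $u$ is a shuffle of $x$ copies
of $w'$, then $u$ does not end with $c$, and $\varphi(u)=uc^{kx}$ belongs to
$L_w$. It suffices to show that $\varphi(u)\der{w}\varphi(v)$ implies
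$u\der{w'}v$.

So let $\varphi(v)=vc^{kx'}$ be a shuffle of $\varphi(u)=uc^{kx}$ and copies of
$w$. Comparing lengths, there are $x'-x$ copies. The suffix $c^{kx'}$ receives
at most $kx$ letters from $uc^{kx}$ and at most $k$ from each copy. These
bounds add up to $kx'$, so all are attained. Deleting this suffix exhibits $v$
as a shuffle of $u$ and copies of $w'$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part]
Let $w$ be bad. A factor of the form \eqref{form1} or \eqref{form2} keeps its
form when its first and last blocks are extended to whole runs. By symmetry and
Lemma~\ref{runs}, we may therefore assume that $w$ itself has one of these
forms. Put $h(a)=|w|_b$ and $h(b)=-|w|_a$. The words below have height $0$,
begin with $a$ and end with $b$, so we need only check their height where a $b$
is followed by an $a$.
\begin{itemize}
\item If $w=a^kb^m$, then $w$ is a prime Dyck word. The word
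$y=a^{k-1}bab^{m-1}$ is a Dyck word because $h(a^{k-1}b)=(k-1)(m-1)-1\ge0$.
\item If $w=a^kba^\ell b^m$, then $w$ is a prime Dyck word because
$h(a^kb)=km-\ell>0$. The word $y=a^{k+\ell}b^{m+1}$ is a Dyck word.
\end{itemize}
In both cases Proposition~\ref{criterion} applies.
\end{proof}

\begin{remark}
The same argument shows that $\der{w}$ is not a wqo on $L_w$ when $w$ has three
or more distinct letters, a fact noted in \cite{DRV}. Such a word has three
consecutive runs $a^kb^\ell c^m$ with $a,b,c$ distinct. For this factor take
$h(a)=\ell+m$, $h(b)=h(c)=-k$ and $y=a^kc^mb^\ell$.
\end{remark}

\section{Good words}

The case $w=\epsilon$ is trivial. Throughout this section $w$ is a nonempty
good word, and
\[
w=c_1^{n_1}c_2^{n_2}\cdots c_r^{n_r}
\]
is its factorization into runs, so that the letters $c_j$ alternate between $a$
and $b$.

\subsection{Runs of good words}\label{secform}

\begin{lemma}\label{form}
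\begin{enumerate}
\item[\rm(i)] For $1\le j<r$, we have $n_j=1$ or $n_{j+1}=1$.
\item[\rm(ii)] An inner run is a longest run of its letter: if $1<j<r$ and
$c_i=c_j$, then $n_i\le n_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because form \eqref{form1} is excluded. For (ii), suppose that
$n_i>n_j$. By reversal we may assume $i<j$. Then $n_t>n_{t+2}$ for some
$t\in\{i,i+2,\dots,j-2\}$, and $n_{t+1}=1$ by (i). The runs $t,\dots,t+3$ exist
since $j<r$, and up to exchange of letters they give a factor of the form
\eqref{form2}.
\end{proof}

\subsection{A characterization by ballot words}\label{secballot}

We call $1,\dots,r$ \emph{colours}, and let $\pi$ be the morphism sending each
colour $j$ to the letter $c_j$. For a word $p$ over the colours, put
$\theta_j(p)=|p|_j/n_j$.

\begin{definition}
Let $x\geq0$ be an integer. A word $U$ over the colours is a \emph{ballot word}
of order $x$ if $\theta_j(U)=x$ for all $j$, and
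\[
\theta_1(p)\ge\theta_2(p)\ge\dots\ge\theta_r(p)\qquad\text{for every prefix $p$ of $U$.}
\]
It is \emph{sorted} if, for each $j\le r-2$, every occurrence of $j$ precedes
every occurrence of $j+2$.
\end{definition}

\begin{proposition}\label{ballot}
\begin{enumerate}
\item[\rm(i)] If $U$ is a ballot word, then $\pi(U)\in L_w$.
\item[\rm(ii)] Every $u\in L_w$ equals $\pi(U)$ for some sorted ballot word $U$.
\end{enumerate}
\end{proposition}

\begin{example}
For $w=abaa$ and $u=abaaabaa$, the sorted ballot word is $U=12133233$.
\end{example}

For (ii) we need an inequality on the prefixes of $w$ itself. Let $e_j$ be the
number of occurrences of $c_j$ before the $j$th run of $w$, and put
$\lambda_j(q)=(|q|_{c_j}-e_j)/n_j$.

\begin{lemma}\label{linear}
If $q$ is a prefix of $w$ and $1\le j<r$, then $\lambda_j(q)\ge\lambda_{j+1}(q)$.
\end{lemma}

\begin{proof}
The difference $\delta=\lambda_j(q)-\lambda_{j+1}(q)$ equals $1$ when $q$ ends
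at the boundary between runs $j$ and $j+1$. Move the end of $q$ to the right
from there. Then $\delta$ alternately falls by $n_i/n_{j+1}$, along the runs
$i=j+1,j+3,\dots$, and rises by $n_i/n_j$, along the runs $i=j+2,j+4,\dots$.
We apply Lemma~\ref{form}(ii) twice. Each fall is at most $1$, because run
$j+1$ is last or inner. Each rise that is followed by a fall is at least $1$,
because it takes place along an inner run. So every fall starts from a value at
least $1$, and $\delta$ stays nonnegative.

Moving to the left, $\delta$ falls by $n_i/n_j$ along the runs $i=j,j-2,\dots$
and rises by $n_i/n_{j+1}$ along the runs $i=j-1,j-3,\dots$. As run $j$ is
first or inner, the same argument applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ballot}]
(i) Let $U$ have order $x$. Divide the occurrences of each colour $j$, from
left to right, into $x$ groups of size $n_j$. Let $p$ be the prefix of $U$
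ending with the first letter of the $t$th group of colour $j+1$. Then
$\theta_j(p)\ge\theta_{j+1}(p)>t-1$. One of $\theta_j(p)$, $\theta_{j+1}(p)$ is
an integer by Lemma~\ref{form}(i), so $\theta_j(p)\ge t$. Thus the $t$th group
of colour $j$ ends before the $t$th group of colour $j+1$ begins. For each $t$,
the $t$th groups therefore spell $1^{n_1}\cdots r^{n_r}$, whose image under
$\pi$ is $w$.

(ii) Let $u$ be a shuffle of $x$ copies of $w$. Number the occurrences of each
letter from left to right, and give colour $j$ to the occurrences of $c_j$
numbered $xe_j+1,\dots,xe_j+xn_j$. Every position receives exactly one colour.
The resulting word $U$ satisfies $\pi(U)=u$ and $\theta_j(U)=x$, and in it
every $j$ precedes every $j+2$.

Let $p$ be a prefix of $U$. Then $\pi(p)$ is a shuffle of prefixes
$q_1,\dots,q_x$ of $w$, and the colouring rule gives
\[
\theta_j(p)=\min\bigl(x,\max(0,\mu_j)\bigr),\qquad\text{where}\quad
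\mu_j=\frac{|\pi(p)|_{c_j}-xe_j}{n_j}=\sum_{t=1}^{x}\lambda_j(q_t).
\]
By Lemma~\ref{linear}, $\mu_j\ge\mu_{j+1}$, and hence
$\theta_j(p)\ge\theta_{j+1}(p)$.
\end{proof}

\subsection{A wqo on weighted words}

A \emph{weighted word} is a nonempty word $u$ together with weights
$\omega_u(s)\in\mathbb{N}$ for $1\le s<|u|$. We regard $\omega_u(s)$ as
attached to the gap between positions $s$ and $s+1$. Write $u\sqsubseteq v$ if
there is an embedding $f$ of $u$ in $v$ such that
\begin{equation}\label{gapcond}
\omega_u(s)\le\omega_v(t)\qquad\text{whenever } 1\le s<|u| \text{ and } f(s)\le t<f(s+1).
\end{equation}
Such embeddings compose, so $\sqsubseteq$ is a quasi-order.

\begin{proposition}\label{gap}
The relation $\sqsubseteq$ is a wqo on the weighted words over a finite
alphabet.
\end{proposition}

\begin{proof}
Suppose not. Choose a bad sequence $u_1,u_2,\dots$ in which each $u_k$ is as
short as possible among the $k$th terms of bad sequences beginning with
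$u_1,\dots,u_{k-1}$. Only finitely many terms have length one. Cut every other
$u_k$ at a gap of least weight, and call this weight $m_k$. We obtain two
shorter weighted words $u_k',u_k''\sqsubseteq u_k$.

The set $F$ of all these pieces is well quasi-ordered. Indeed, suppose that
$v_1,v_2,\dots$ is a bad sequence, with $v_i$ a piece of $u_{k_i}$. After
dropping some initial terms, we may assume that $k=k_1$ is the least of the
$k_i$. Then $u_1,\dots,u_{k-1},v_1,v_2,\dots$ is bad, since $u_l\sqsubseteq v_i$
with $l<k$ would give $u_l\sqsubseteq u_{k_i}$ with $l<k_i$. As $|v_1|<|u_k|$,
this contradicts the choice of $u_k$.

Hence $F\times F\times\mathbb{N}$ is well quasi-ordered, and there are $k<l$
with $u_k'\sqsubseteq u_l'$, $u_k''\sqsubseteq u_l''$ and $m_k\le m_l$. Placed
side by side, the two embeddings give an embedding of $u_k$ in $u_l$. It
satisfies \eqref{gapcond} at the gaps inside the two pieces. It also does so at
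the cut, because every weight of $u_l$ is at least $m_l\ge m_k$. So
$u_k\sqsubseteq u_l$, a contradiction.
\end{proof}

\subsection{Proof of the ``if'' part of Theorem~\ref{main}}

Put $N=n_1\cdots n_r$ and $g_j=N(\theta_j-\theta_{j+1})$ for $1\le j\le r$,
where $\theta_{r+1}=0$. Each $g_j$ is integer-valued, additive under shuffles,
and nonnegative on the prefixes of ballot words.

We turn each nonempty sorted ballot word $U$ into a weighted word over an
alphabet of $2r$ letters. First mark the last occurrence of each colour. Then
define the \emph{phase} of a proper prefix $p$ of $U$ as the least colour whose
marked occurrence lies outside $p$. If $p$ is nonempty and has phase $j$, set
\[
\omega_U(|p|)=g_j(p).
\]
Embeddings must respect the marks, while $\pi$, $\theta_j$ and $g_j$ ignore
them.

\begin{proof}[Proof of the ``if'' part]
Consider an infinite sequence in $L_w$. We may assume that its terms are
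nonempty, since $\epsilon$ lies below every word of $L_w$. By
Propositions~\ref{ballot}(ii) and~\ref{gap}, it has a term $u=\pi(U)$ and a
later term $v=\pi(V)$, where $U$ and $V$ are sorted ballot words with
$U\sqsubseteq V$. Let $f$ be an embedding witnessing this, and let $Z$ be what
remains of $V$ when the image of $f$ is deleted. Then $v\in u\shuffle\pi(Z)$.
By Proposition~\ref{ballot}(i), it suffices to show that $Z$ is a ballot word.

All the numbers $\theta_j(Z)$ equal the difference $x$ between the orders of
$V$ and $U$. Let $Z'$ be a prefix of $Z$. Choose a prefix $V'$ of $V$ to which
it corresponds, and let $U'$ be the corresponding prefix of $U$. Fix $j<r$. We
must show that $g_j(Z')\ge0$. This is immediate in three cases:
\begin{itemize}
\item if $U'$ is empty, because then $Z'=V'$;
\item if $V'$ contains no $j+1$, because then $\theta_{j+1}(Z')=0$;
\item if $V'$ contains every $j$ of $V$, because then
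$\theta_j(Z')=x\ge\theta_{j+1}(Z')$.
\end{itemize}

In the remaining case $V'$ has phase $j$. Indeed, it misses the last $j$. If
$j>1$, it contains every $j-1$, because it contains a $j+1$ and $V$ is sorted.
By the ballot inequalities it then contains all occurrences of all colours
below $j$.

Each marked letter occurs exactly once in $U$ and once in $V$, so $f$ matches
these occurrences. Hence $U'$ and $V'$ contain the same marked letters, and
$U'$ is also a nonempty proper prefix of phase $j$. Since
$f(|U'|)\le|V'|<f(|U'|+1)$, condition \eqref{gapcond} gives
\[
g_j(Z')=g_j(V')-g_j(U')=\omega_V(|V'|)-\omega_U(|U'|)\ge0 .
\]
Thus $Z$ is a ballot word and $u\der{w}v$. The sequence is not bad, so
$\der{w}$ is a wqo on $L_w$.
\end{proof}

\end{document}
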